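# Counter-ions around a charged needle: the strong-coupling density profile at all distances and its leading correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study salt-free counter-ions around a thin charged cylinder at infinite dilution, when the coupling parameter $\Xi$ diverges at fixed Manning parameter $\xi>1$. Mallarino, Téllez and Trizac proposed a density profile for this needle limit, and a correction of order $\Xi^{-2}$ obtained by expanding around a Wigner crystal. Both are restricted to the vicinity of the rod, and the correction requires large $\xi$. Starting from the three-dimensional Gibbs measure, we prove a formula for the profile whose relative error vanishes uniformly from contact to infinity, for every $\xi>1$. We also obtain the exact leading correction near the rod. For $1<\xi<3$ it is of order $\Xi^{1-\xi}$, a term absent from the Wigner expansion. For $\xi>3$ it is of order $\Xi^{-2}$, with a coefficient strictly larger than the Wigner value, which is recovered as $\xi\to\infty$. All coefficients are averages in a one-dimensional gas with $1/|z|$ repulsion.

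## I. Introduction

A stiff charged polymer is commonly modelled as a cylinder of radius $R$ and line charge $\lambda e$, surrounded by point counter-ions of valency $q$. With $l_B$ the Bjerrum length, the problem depends on the Manning parameter $\xi=ql_B\lambda$ and the coupling parameter $\Xi=q^2l_B\xi/R$. For $\xi>1$, a fraction $1-1/\xi$ of the ions stays bound at infinite dilution [1]. The mean axial spacing of these ions is $a'=q^2l_B/(\xi-1)$. We write

$$
n=\xi-1,\qquad \varepsilon=\frac{R}{a'}=\frac{\xi(\xi-1)}{\Xi}. \tag{1}
$$

The needle limit is $\varepsilon\to0$ at fixed $\xi$.

Naji and Netz [2] applied the virial strong-coupling theory [3] to this geometry. Mallarino, Téllez and Trizac [4] corrected its normalization for evaporation, which gave the profile SC-0. They then derived a correction, SC-1, by the Wigner crystal method of Ref. [5]. As they point out, SC-1 needs large $\xi$, is singular at $\xi=2$, and fails far from the rod, where their simulations cross over to mean field. Their later contact theorem [6] is also evaluated, in the thin limit, with the ions on a lattice. Cha, Yi and Kim [7] simulated a different limit, in which the rod shrinks as the cell grows.

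The large parameter $\Xi$ confines the ions radially, but does not order them along the axis. We therefore treat the condensed layer as a one-dimensional gas at finite coupling $n$. This gives the profile at all distances and its leading correction for every $\xi>1$.

The physical picture owes much to Perel and Shklovskii [8]. They argued that the chemical potential of a correlated surface layer supplies a boundary condition for Poisson–Boltzmann theory, and applied this to planes and thick cylinders. Here such a matching is proved, for the needle. The proof uses subharmonicity, as in Thoma's work on Coulomb gases [9], Onsager's smearing of charges [10], and a Keller–Osserman argument [11]. Two auxiliary facts are proved for completeness: the value of the Manning fraction, and the uniqueness of the one-dimensional gas.

Section II defines the model and states the results. Section III collects exact relations in a finite cell. Section IV treats large distances, and Section V treats the condensed layer and completes the proofs. Section VI concludes. Technical arguments are in two appendices.

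## II. Model and results

### A. The cell model

We measure energies in thermal units and lengths in units of $q^2l_B$. Then $R=\xi/\Xi$ and $a'=1/n$, and neutrality requires $\xi$ ions per unit length. The ions occupy the cell $R\le r\le D$, and the axial coordinate $z$ has period $L\ge D^2$.

To fix the zero of the potential, we ground a remote coaxial cylinder $r=8L$. The pair energy $G(x,y)\ge0$ is the corresponding Green function, with $-\nabla^2G=4\pi\delta$. By scaling, for two points of the cell at distance $d$, $G$ and its gradient differ from those of $1/d$ by $O(L^{-1})$ and $O(L^{-2})$. Its second derivatives are $O(d^{-3})$.

A configuration $\omega=\{x_1,\dots,x_N\}$ has weight

$$
\frac{\alpha^N}{N!}\prod_j r_j^{-2\xi}\,\exp\Big[-\sum_{i<j}G(x_i,x_j)\Big]. \tag{2}
$$

We work in the grand-canonical ensemble, as in Ref. [3], with the fugacity $\alpha$ fixed by $\langle N\rangle=\xi L$.

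A *profile at infinite dilution* is any limit point of the density $\rho(r)$ as $D\to\infty$. This includes taking $L\to\infty$ first. Our results hold for all such limit points. As usual, $\tilde\rho=\rho/(2\pi l_B\sigma^2)$ with $\sigma=\lambda/(2\pi R)$.

In this notation the predictions SC-0 and SC-1 of Ref. [4] are

$$
\tilde\rho_0(r)=\frac{2n^2}{\xi^2}\Big(\frac Rr\Big)^{2\xi}, \tag{3}
$$

$$
\tilde\rho_1(r)=\tilde\rho_0(r)\Big\{1+n\zeta(3)\,\varepsilon^2\Big[\frac{r^2}{R^2}-\frac{\xi-1}{\xi-2}\Big]\Big\}. \tag{4}
$$

### B. The line gas

A *line gas* at coupling $n$ is a random increasing sequence $(z_j)_{j\in\mathbb Z}$, in units of $a'$, with two properties:

1. $z_0=0$, the gaps form a stationary sequence, and $z_j/j\to1$ almost surely as $|j|\to\infty$.
2. For every $M$, the conditional law of $z_1,\dots,z_{M-1}$ given the other points is the Boltzmann law for the pair energy $n/|z_i-z_j|$.

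Only energy differences enter the second property, and these converge. Writing $\mathsf E$ for averages in the line gas, define

$$
Y(y)=\mathsf E\exp\Big[n\sum_{j\ne0}\Big(\frac1{|z_j|}-\frac1{\sqrt{y^2+z_j^2}}\Big)\Big],\qquad
\kappa=\lim_{y\to\infty}\frac{Y(y)}{y^{2n}},\qquad
B=\sum_{j\ge1}\mathsf E\,z_j^{-3}. \tag{5}
$$

**Proposition.** *For each $n>0$ the line gas exists and is unique, and $Y$, $\kappa$, $B$ are finite. With $\gamma$ Euler's constant and $C$ an absolute constant,*

$$
(e^\gamma/2)^{2n}\le\kappa\le4e^{Cn},\qquad B>\zeta(3),\qquad B\le\zeta(3)+C/n\quad(n\ge1). \tag{6}
$$

### C. Main results

**Theorem 1 (profile at all distances).** *Fix $\xi>1$ and put $\delta=n\sqrt{2\kappa}\,\varepsilon^{\,\xi-1}$. As $\Xi\to\infty$,*

$$
\boxed{\;\tilde\rho(r)=\tilde\rho_0(r)\,\frac{Y(r/a')}{\big[1+\delta\log_+(r/a')\big]^2}\,\big(1+o(1)\big)\;} \tag{7}
$$

*uniformly for $R\le r<\infty$, where $\log_+=\max(\log,0)$.*

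**Theorem 2 (leading correction).** *Fix $\xi>1$. As $\Xi\to\infty$, uniformly for bounded $r/R$,*

$$
\frac{\tilde\rho(r)}{\tilde\rho(R)}=\Big(\frac Rr\Big)^{2\xi}\Big\{1+nB\,\varepsilon^2\Big[\frac{r^2}{R^2}-1\Big]+o(\varepsilon^2)\Big\}. \tag{8}
$$

*The contact density obeys*

$$
1-\frac{\tilde\rho(R)}{\tilde\rho_0(R)}\sim
\begin{cases}
\sqrt{2\kappa}\;\varepsilon^{\,\xi-1}, & 1<\xi<3,\\[2pt]
(\sqrt{2\kappa}+2B)\,\varepsilon^2, & \xi=3,\\[2pt]
\dfrac{\xi-1}{\xi-2}\,B\,\varepsilon^2, & \xi>3.
\end{cases} \tag{9}
$$

For $\xi>3$, Eq. (4) thus becomes correct to order $\varepsilon^2$ once $\zeta(3)$ is replaced by $B$. For $\xi<3$ it misses the dominant term. Nothing singular happens at $\xi=2$.

## III. Exact relations in the cell

From now on $R<1$ and $D$ is large. Constants $c,C>0$ depend only on $\xi$, unless a subscript says otherwise.

### A. The cavity function

Let $U(x)=\sum_jG(x,x_j)$ and $W(x)=\alpha r^{-2\xi}e^{-U(x)}$. Singling out one ion in (2) gives the insertion identity [12]

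$$
\Big\langle\sum_jF(x_j,\omega\setminus x_j)\Big\rangle=\int_{\rm cell}\big\langle W(y)F(y,\omega)\big\rangle\,dy. \tag{10}
$$

In particular $\rho=\alpha r^{-2\xi}h(r)$, where $h(r)=\langle e^{-U(x)}\rangle$ is defined for all $r\le 8L$. We write $\langle\cdot\rangle_x$ for the average with the extra weight $e^{-U(x)}/h$. It describes the other ions when one ion is held at $x$.

Put $t=\log r$, with primes denoting $t$-derivatives, and let $\Phi(r)=\langle U(x)\rangle$. The number of ions per unit length and unit $t$ is $m=2\pi r^2\rho=\xi^2(r/R)^2\tilde\rho$. Its integral is $Q(t)=\int_{\log R}^tm$. Define

$$
u=\log m,\qquad v=\big\langle\log(2\pi r^2W)\big\rangle,\qquad w=u-v=\log h+\Phi. \tag{11}
$$

Jensen's inequality gives $w\ge0$, and mean-field theory amounts to setting $w=0$. Gauss' law gives

$$
\Phi'=-2Q,\qquad v'=2(Q-n),\qquad v''=2m. \tag{12}
$$

Since $-U$ is subharmonic, so is $\log h$, by Hölder's inequality. Being radial, $\log h$ is nondecreasing and convex in $t$. It lies above $-\Phi$ and equals it at $r=8L$, where $-\Phi'=2\xi$. Hence

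$$
0\le(\log h)'\le2\xi. \tag{13}
$$

So $u$ is convex, and $u,v,w$ are Lipschitz in $t$ with constant $2\xi$. As $\int m=\xi$, it follows that $v\le u\le C$ in the cell.

### B. Three estimates

Let $\beta$ be a smooth radial probability density, proportional to $(1+|x|^2)^{-5/2}$ for $|x|\le2L$ and smoothly cut off to vanish for $|x|\ge3L$. Set

$$
\chi=\beta*U,\qquad S=U-\chi\ge0,\qquad \Lambda=S+|\nabla\chi|.
$$

The variable $\Lambda(x)$ measures the crowding and the field near $x$. Appendix A shows that $|\nabla U|\le C(1+\Lambda)^2$, and that at most $C_K\Lambda(x)$ ions lie within distance $K$ of $x$. It also proves the next two lemmas.

**Lemma 1.** *For $r\le D$,*

$$
h(1)\le Ch(0),\qquad \big\langle e^{c\Lambda(x)}\big\rangle_x\le C. \tag{14}
$$

*For every configuration, and every unit segment $I$ parallel to the axis and contained in the ball of radius $K$ about $x$,*

$$
\int_Ie^{-U}\ge\exp\big[-U(x)-C_K(1+\Lambda(x))^2\big]. \tag{15}
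$$

Let $b_\eta$ be the uniform probability density on the ball of radius $\eta$, and $U_\eta=b_\eta*U$.

**Lemma 2.** *With $t_+=\max(t,0)$, and for all $K\ge0$,*

$$
\int m(t)\,w(t_+)\,dt\le C, \tag{16}
$$

$$
\int m(t)\;b_1*\big\langle(U_1-\langle U_1\rangle-K)_+\big\rangle\,dt\le Ce^{-cK}. \tag{17}
$$

The third estimate is a one-sided Poisson–Boltzmann equation, valid at any coupling.

**Lemma 3.** *Let $\eta\ge1$, $W_\eta=\alpha r^{-2\xi}e^{-U_\eta}$ and $u_\eta=\log\langle2\pi r^2W_\eta\rangle$. For $2\eta\le r\le D-\eta$,*

$$
u\le u_\eta\le u+C\eta/r,\qquad u_\eta''\ge2e^{-2/\eta}e^{u_\eta}. \tag{18}
$$

*Proof.* Newton's theorem gives $U_\eta\le U$, so $u\le u_\eta$. Since $\log r$ is harmonic in the ball, $\log W_\eta=b_\eta*\log W$. Hölder's inequality then gives $\log\langle W_\eta\rangle\le b_\eta*\log\rho$, and (13) gives the upper bound on $u_\eta$.

Next, $\nabla^2\log W_\eta(x)=4\pi\sum_jb_\eta(x-x_j)$. Dropping a nonnegative variance,

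$$
\nabla^2\log\langle W_\eta\rangle\ge\frac{4\pi}{\langle W_\eta\rangle}\Big\langle W_\eta\sum_jb_\eta(x-x_j)\Big\rangle.
$$

Adding one ion raises $U_\eta$ by at most $2/\eta$. By (10), the last average is therefore at least $e^{-2/\eta}\langle W_\eta\,(b_\eta*W)\rangle$. Jensen's inequality gives $b_\eta*W\ge W_\eta$ and $\langle W_\eta^2\rangle\ge\langle W_\eta\rangle^2$. Multiplying by $r^2$ proves (18). ∎

## IV. Crossover to mean field at large distances

### A. The condensed charge

**Lemma 4.** *At infinite dilution, $m$ is nonincreasing, $u$ and $v$ are finite, and $Q(\infty)=n$.*

*Proof.* Fix $R$. By the Lipschitz bounds, $m$ converges locally uniformly along a subsequence. Let $Q_\infty$ be the total mass of the limit.

Suppose $Q_\infty<n$, and choose $Q_\infty<Q_1<Q_2<n$. By (16), each finite cell contains points $t_a<t_b$ with

$$
Q_1\le Q(t_a)\le Q_2,\qquad Q(t_b)\ge n,
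$$

at which $w$ is bounded independently of $D$. Necessarily $t_a\to\infty$. Since $v\le C$ and $v'\le-2(n-Q_2)$ before $t_a$, we have $v(t_a)\to-\infty$.

Put $\theta=e^{-2}$. By (12) and (18), $u_1-\theta v$ is convex up to $r=D-1$. The remaining thin layer is covered by the Lipschitz bounds. At $t_a$ and $t_b$, the function $u-\theta v=w+(1-\theta)v$ is bounded above, so it is bounded above between them. Thus $v''\le C'e^{\theta v}$ on $[t_a,t_b]$, with $C'$ independent of $D$.

Multiply by $-v'$ and integrate from $t_a$ to the zero of $v'$. This gives

$$
2(n-Q_2)^2\le\tfrac12v'(t_a)^2\le(C'/\theta)\,e^{\theta v(t_a)}\to0,
$$

a contradiction. So $Q_\infty\ge n$.

Some bounded interval therefore carries positive mass. By (16) and the Lipschitz bounds, $u$ and $v$ have finite limits along a subsequence. These limits are convex and bounded above on a half-line, hence nonincreasing. Now $v'\le0$ gives $Q_\infty\le n$. ∎

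### B. The tail

**Lemma 5.** *At infinite dilution, fix $t_0\ge0$ and put $\delta_0=m(t_0)^{1/2}$ and $T=\delta_0^{-1}+t-t_0$. As $R\to0$, uniformly for $t\ge t_0$,*

$$
e^{-w(t_0)-o(1)}\le T^2m(t)\le1+o(1). \tag{19}
$$

*Moreover, for small $R$,*

$$
n-Q(0)\le CR^n,\qquad w(0)\le C. \tag{20}
$$

*Proof.* We have $m\propto r^{-2n}h$ and $m\le C$. So (14) gives $\delta_0^2\le m(0)\le CR^{2n}$.

Suppose $f$ is bounded above and $f''\ge2\theta e^f$ on $[t_1,\infty)$, for some $\theta>0$. Then $f$ decreases to $-\infty$, and $f'^2-4\theta e^f$ is nonincreasing with a nonnegative limit. Hence $(e^{-f/2})'\ge\sqrt\theta$.

For a given $t$, apply this to $f=u_\eta$, with $\eta=T$ and $t_1=2\log T$. Here $t_1\ge t_0$ for small $R$. By (18) and the monotonicity of $m$, $u_\eta(t_1)\le2\log\delta_0+C/T$. If $t\ge t_1$, we obtain

$$
m(t)^{-1/2}\ge(1-C/T)(\delta_0^{-1}+t-t_1)\ge T-C\log T.
$$

If $t<t_1$, the same bound follows from $m(t)\le\delta_0^2$. This proves the upper bound in (19).

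Integrating it and using Lemma 4,

$$
-v'(t)=2\int_t^\infty m\le\frac2T+\frac{C\log T}{T^2}.
$$

A second integration gives $v(t)\ge v(t_0)-2\log(\delta_0T)-o(1)$. Since $m\ge e^v$ and $e^{v(t_0)}=\delta_0^2e^{-w(t_0)}$, the lower bound follows.

Taking $t_0=0$ gives the first part of (20). The second follows because $Q(0)w(0)\le C$ by (16). ∎

It remains to find $m(t_0)$, and to show that $w(t_0)$ is small when $t_0$ is large. Both are properties of the condensed layer.

## V. Strong coupling

### A. Convergence to the line gas

Take any sequence $R\to0$. For each $R$, take a finite cell far enough along the sequence defining the profile that $u$, $v$ and $h/h(0)$ are within $o(1)$ of their infinite-dilution limits for $t\le1/R$. We extract subsequences freely. The resulting limits will not depend on these choices, so the conclusions hold for the profiles at infinite dilution.

Put $H=h/h(0)$ and $\psi=U+\log h(0)$, so that $H=\langle e^{-\psi}\rangle$. Because $e^{-U}$ vanishes to all orders at the charges,

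$$
\nabla^2H=H\,\big\langle|\nabla U|^2\big\rangle_x. \tag{21}
$$

Lemma 1 then gives $1\le H\le1+Cr^2$ for $r\le1$. Let $\nu$ be the mass of the measure $\alpha h(0)r^{-2\xi}d^2x$ on $r\ge R$. This measure concentrates on the axis as $R\to0$, and

$$
m=2n\nu\,(R/r)^{2n}H(r). \tag{22}
$$

By (20), $\nu\to n$.

*Compactness.* By (10) and (14), the number of ions in a bounded region has bounded second moment, and two ions are unlikely to be very close. Ions farther than $K$ from the origin contribute at most $C/K$ to $\langle|\nabla U|\rangle$ on $|x|\le K/2$. At $r=1$, both $\langle e^{-\psi}\rangle$ and $\langle\psi\rangle=w(0)-\log H(1)$ are bounded, so $\langle|\psi|\rangle\le C$.

Along a subsequence, $(\omega,\psi)$ therefore converges in law. We denote averages in the limit by $\mathbb E$. The limiting $\omega$ is a stationary simple point process of intensity $n$ on the axis, and

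$$
\psi(x)-\psi(y)=\sum_{s\in\omega}\big[g_s(x)-g_s(y)\big],\qquad g_s(x)=|x-s|^{-1}. \tag{23}
$$

Here $s$ denotes both a point of the axis and its coordinate.

*Uniform integrability of $e^{-\psi}$.* Let $x$ range over a bounded set. Let $\mathcal V$ be the part of the cell with $r\le1$ and axial coordinate between 2 and 3 above that of $x$. On $\mathcal V$ we have $G(x,\cdot)\le1$. So by (10), $\langle\int_{\mathcal V}W\rangle_x$ is at most $e$ times the mean number of ions in $\mathcal V$ under $\langle\cdot\rangle_x$, which is bounded by (14). On the other hand, (15) gives

$$
\int_{\mathcal V}W\ge c\exp\big[-\psi(x)-C_K(1+\Lambda(x))^2\big].
$$

Hence $e^{-\psi(x)}$ is tight under $\langle\cdot\rangle_x$. Since $H$ is bounded, this says that $e^{-\psi(x)}$ is uniformly integrable under $\langle\cdot\rangle$.

We may thus pass to the limit in (10):

$$
\mathbb E\sum_{s\in\omega}F(s,\omega\setminus s,\psi-g_s)=n\int\mathbb E\big[e^{-\psi(s)}F(s,\omega,\psi)\big]\,ds. \tag{24}
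$$

Also $H(r)\to\mathbb Ee^{-\psi(x)}$.

*Convergence of the mean potential.* Let $X$ be the average of $b_1*b_1*\psi$ over the disk $r\le1$, $z=0$, with weight proportional to $\rho$. Then $X$ converges in law to $b_1*b_1*\psi(0)$. Its mean is bounded by (12) and (20), and $\langle e^{-X}\rangle\le C$ by Hölder's inequality. Its upper tail is controlled by (17) and Jensen's inequality. So $X$ is uniformly integrable, and its mean converges.

For $x$ off the axis, $\langle\psi(x)-X\rangle$ tends to the value produced by a uniform line charge $n$. By (23), the corresponding limiting average has the same value. Thus $\langle\psi(x)\rangle\to\mathbb E\psi(x)$. With $\phi(r,z)=\psi+2n\log r$, we obtain

$$
w(\log r)\longrightarrow\log\mathbb Ee^{-\phi(r,0)}+\mathbb E\phi(r,0). \tag{25}
$$

*Identification.* The mean $\mathbb E\phi(r,0)$ does not depend on $r$, and $\mathbb Ee^{-\phi(r,0)}$ is nonincreasing by Lemma 4. Therefore

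$$
\sup_{r\ge1}\mathbb E|\phi(r,0)|<\infty. \tag{26}
$$

By the ergodic theorem, $\omega$ has an asymptotic density $\hat n$, possibly random. Equation (23) gives $\phi(r,0)/\log r\to2(n-\hat n)$. So (26) forces $\hat n=n$ almost surely.

Consider $\omega$ seen from a typical one of its points, that is, its Palm law [13]. The gaps are stationary. Applying (24) successively to that point and the next $M-1$ points shows that the latter have the Boltzmann conditional law. In units of $a'$, the Palm law is thus a line gas. This proves existence, and uniqueness is proved in Appendix B.

By (24), the Palm average of the other points is the average weighted by $e^{-\psi(0)}$. Using (23),

$$
H(r)\to\mathbb E\big[e^{-\psi(0)}e^{\psi(0)-\psi(x)}\big]=Y(r/a'). \tag{27}
$$

In particular $Y$ is finite, and hence continuous by dominated convergence. The convergence in (27) is locally uniform because $H$ is monotone.

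### B. The potential far from the condensed layer

The field $\phi$ is harmonic off the axis. By (23), it grows at most polynomially in $z$ on each shell $1\le r\le r_2$. It is therefore the average of its boundary values against the harmonic measure of the shell, which decays exponentially in $z$.

The outer boundary has weight $\log r/\log r_2$. By (26), its contribution vanishes in $L^1$ as $r_2\to\infty$. This leaves

$$
\phi(r,0)=\int p_r(z)\,\phi(1,z)\,dz,\qquad \hat p_r(k)=\frac{K_0(|k|r)}{K_0(|k|)}, \tag{28}
$$

where $p_r$ is a probability density and $K_0$ is the modified Bessel function.

For $k\ne0$, $\hat p_r(k)\to0$ as $r\to\infty$. The mean ergodic theorem, in its spectral form in $L^2$ and extended to $L^1$ by density, shows that $\phi(r,0)$ converges in $L^1$ to a translation-invariant variable $\Theta$. Jensen's inequality gives $e^{-\phi(r,0)}\le\int p_r\,e^{-\phi(1,\cdot)}$, so these exponentials are uniformly integrable. Hence $\mathbb Ee^{-\phi(r,0)}\to\mathbb Ee^{-\Theta}$.

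We claim that $\Theta$ is constant. Define it as an almost sure limit along a fixed sequence of radii. Then it is unchanged when a point is added or removed. Conditioning on $\Theta\in J$ therefore preserves stationarity, Eq. (24) and the density $n$. By uniqueness of the line gas, $\omega$ is independent of $\Theta$.

Moreover, $\psi(0)-\Theta$ is a function of $\omega$, by (23). Taking $F=1_{[0,1]}(s)1_J(\Theta)$ in (24) gives

$$
\mathbb E\,1_J(\Theta)=\mathbb E\big[e^{-\Theta}1_J(\Theta)\big]\;\mathbb E\,e^{\Theta-\psi(0)}
$$

for every Borel set $J$. This proves the claim.

It follows that $y^{-2n}Y(y)$ decreases to $\kappa=n^{-2n}e^{-\Theta}\in(0,\infty)$. By (25), it also follows that

$$
\lim_{t_0\to\infty}\ \limsup_{R\to0}\ w(t_0)=0. \tag{29}
$$

### C. Leading order behaviour: proof of Theorem 1

Fix a large $r_0=e^{t_0}$ and put $y_0=r_0/a'$. On $R\le r\le r_0$, Eq. (7) follows from (22), (27) and $\nu\to n$. The same equations give

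$$
\frac{\delta_0^2}{\delta^2}\longrightarrow\frac{Y(y_0)}{\kappa\,y_0^{2n}}.
$$

For $r\ge r_0$ and $y=r/a'$, the formula (7) reads

$$
m=\frac{Y(y)}{\kappa y^{2n}}\;\frac{1+o(1)}{(\delta^{-1}+\log y)^2}. \tag{30}
$$

Compare this with (19). As $R\to0$, the relative discrepancy is bounded, uniformly in $r\ge r_0$, by a quantity that vanishes with $Y(y_0)/(\kappa y_0^{2n})-1$ and $\limsup w(t_0)$. Both tend to zero as $r_0\to\infty$. ∎

### D. Correction to leading order: proof of Theorem 2

Let $r$ and $R$ both tend to zero in (21). By Lemma 1, $|\nabla U|$ has bounded moments of all orders under $\langle\cdot\rangle_x$. Together with Section V A, this shows that $\langle|\nabla U|^2\rangle_x$ converges to the mean square force on a point of the line gas.

Given its neighbours and the remaining points, such a point has a Boltzmann density that vanishes to all orders at both neighbours. An integration by parts equates the mean square force with the mean curvature of the energy. In units of $a'$ the latter is $2n\sum_{j\ne0}\mathsf E|z_j|^{-3}=4nB$. So $B$ is finite, and integrating (21) gives

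$$
H(r)=1+nB\,(r/a')^2\big(1+o(1)\big)\qquad(r,R\to0). \tag{31}
$$

With (22), this proves (8).

Integrating (30), which holds on $r\ge1$, shows that the charge beyond $r=1$ is $\delta(1+o(1))$. Lemma 4 and Eq. (22) then give

$$
n=\nu\big(1-R^{2n}+\mathcal I\big)+\delta\big(1+o(1)\big),\qquad
\mathcal I=2n\int_R^1\Big(\frac Rr\Big)^{2n}(H-1)\,\frac{dr}r.
$$

Recall that $0\le H-1\le Cr^2$. For $n\le1$, this gives $\mathcal I=O(R^{2n}|\log R|)=o(\delta)$. For $n>1$, Eq. (31) and dominated convergence in the variable $r/R$ give

$$
\mathcal I\sim\frac{n}{n-1}\,nB\varepsilon^2.
$$

Finally, $\tilde\rho(R)/\tilde\rho_0(R)=(\nu/n)H(R)$. This equals $1-\delta/n+o(\delta)$ for $n\le1$, and

$$
1-\frac\delta n-\frac{n}{n-1}B\varepsilon^2+o(\delta+\varepsilon^2)
$$

for $n>1$. Comparing $\varepsilon^n$ with $\varepsilon^2$ yields (9). ∎

## VI. Conclusions

Equation (7) contains three regimes:

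- For $r\ll a'$, it reduces to SC-0.
- For $1\ll\log(r/a')\ll1/\delta$, the quantity $2\pi q^2l_Br^2\rho$ has a plateau at $\delta^2$.
- For $\log(r/a')\gg1/\delta$, it gives the universal mean-field tail $\rho\simeq1/(2\pi q^2l_Br^2\log^2r)$ of Ref. [14].

The universal tail thus sets in only when the logarithm of the distance is of order $\Xi^{\xi-1}$.

The plateau is of order $\varepsilon^{2(\xi-1)}$, but it is so wide that the charge it carries is of order $\varepsilon^{\xi-1}$. This charge is missing from the condensed layer, which explains the first line of (9). The effect can be large. At $\Xi=10^3$, the bound (6) makes the leading term in (9) at least $0.26$ for $\xi=1.2$, against a bound of $0.067$ for $\xi=1.4$. This suggests a reason why Ref. [4] found SC-0 less accurate at the smaller value.

The coefficients $\kappa$ and $B$ are not known in closed form, but they depend on $\xi$ alone and obey (6). We have not obtained rates for the remainders, or uniformity in $\xi$. The theorems concern infinite dilution. In a finite cell we expect the tail to be described by (7) only when $\log(D/R)\gg1/\delta$.

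## Appendix A: Proofs of Lemmas 1 and 2

*Pointwise bounds.* By Newton's theorem, an ion at distance $d$ contributes $\int_{|y|>d}(1/d-1/|y|)\,\beta(y)\,dy$ to $S$. The same holds for its finitely many periodic images within range. With $d_j$ the distance from $x$ to $x_j$, it follows that

$$
c\sum_j\frac1{d_j(1+d_j)^2}\le S(x)\le C\sum_j\frac1{d_j(1+d_j)^2},\qquad |\nabla S|\le C(S+S^2). \tag{A1}
$$

This gives the bounds on ion numbers and on $|\nabla U|$ stated in Section III B. Each ion contributes $O((1+d_j)^{-3})$ to the second derivatives of $\chi$. Hence

$$
|\partial_i\partial_k\chi(y)|\le C_KS(x)\qquad\text{for }|y-x|\le K. \tag{A2}
$$

*Proof of (15).* Let $\mathcal N\le C_KS(x)$ be the number of ions within distance 1 of $I$. At least half of $I$ lies at distance at least $1/(4\mathcal N)$ from all of them. For $y$ in this half, (A1) gives $S(y)\le C\mathcal N^2+C_KS(x)$. Equation (A2) and $\chi\le U$ give $\chi(y)\le U(x)+C_K\Lambda(x)$. Adding the two bounds proves (15).

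*Proof of (14).* Put $r_+=\max(r,1)$. For $|y-x|\le1$, Hölder's inequality and (13) give

$$
\log\langle e^{-\chi(y)}\rangle\le\beta*\log h(y)\le\log h(r_+)+C.
$$

Equivalently,

$$
\big\langle e^{U(x)-\chi(y)}\big\rangle_x\le C\,h(r_+)/h(r). \tag{A3}
$$

Taking $y=x$ controls $S(x)$. Taking $y=x\pm e_i$, with $e_i$ the coordinate unit vectors, controls the gradient, because (A2) gives

$$
|\partial_i\chi(x)|\le\max_\pm\big[U(x)-\chi(x\pm e_i)\big]+CS(x).
$$

Thus $\langle e^{c\Lambda}\rangle_x\le Ch(r_+)/h(r)$.

At $r=1$, we therefore have $\Lambda(x)\le C$ with probability at least $1/2$ under $\langle\cdot\rangle_x$. Averaging (15), with $I$ on the axis, gives $h(0)\ge c\,h(1)$. The ratio $h(r_+)/h(r)$ is then bounded for all $r$, which proves (14). ∎

*Proof of Lemma 2.* Regard $U_1$ as the potential of the charges smeared with $b_1$. Then $\tilde U_1=U_1-\langle U_1\rangle$ vanishes at $r=8L$. For nondecreasing Lipschitz $f$ with $f(0)=0$,

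$$
\int f(\tilde U_1)(-\nabla^2\tilde U_1)=\int f'(\tilde U_1)|\nabla\tilde U_1|^2\ge0.
$$

Average this and use (10). Since an added ion raises $U_1$ by at most 2,

$$
\iint\rho(y)b_1(x-y)\big\langle f(\tilde U_1(x))\big\rangle\,dx\,dy\le\iint\rho(y)b_1(x-y)\big\langle f(\tilde U_1(x)+2)\big\rangle_y\,dx\,dy. \tag{A4}
$$

Let $|x-y|\le1$, and let $r,t$ refer to $y$. Equations (A1) and (A2) give $U_1(x)\le U(y)+C\Lambda(y)$. Equation (12) gives $\langle U_1(x)\rangle\ge\Phi(r_+)-C$, and (14) gives $\log h(r)\ge\log h(r_+)-C$. Consequently,

$$
\tilde U_1(x)+2\le X_y-w(t_+)+C(1+\Lambda(y)),\qquad X_y=U(y)+\log h(r).
$$

By definition $\langle e^{X_y}\rangle_y=1$. So $X_y$ has nonpositive mean and an exponential upper tail under $\langle\cdot\rangle_y$.

With $f(s)=s$, the left side of (A4) vanishes, and (16) follows from (14). With $f(s)=(s-K)_+$, we obtain (17) from (14) and $w\ge0$. ∎

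## Appendix B: The line gas

### 1. Uniqueness

The argument rests on convexity in the ordered coordinates. This idea underlies the uniqueness results of Ref. [15] for free-energy minimizers of logarithmic and Riesz gases. We use the Prékopa–Leindler inequality in the manner of Maurey [16]: if $f_3(\frac{x+y}2)\ge\sqrt{f_1(x)f_2(y)}$ for all $x,y$, then $\int f_3\ge(\int f_1\int f_2)^{1/2}$.

For $0<x_1<\dots<x_{M-1}<M$, put $x_j=j$ for all other $j$, and define

$$
\mathcal E(x)=\sum_{i<j}\Big[\frac1{x_j-x_i}-\frac1{j-i}+\frac{x_j-x_i-(j-i)}{(j-i)^2}\Big]. \tag{B1}
$$

The linear terms cancel for each fixed $j-i$, so $\mathcal E$ is the energy relative to the lattice. Each bracket is nonnegative and convex.

Let $Z(b)=\int e^{-b\mathcal E}$. Contracting the configuration towards the lattice shows, by convexity, that

$$
b^{M-1}Z(b)\ \text{ is nondecreasing in } b. \tag{B2}
$$

Take a line gas and rescale it by $\ell=z_M/M$, so that $x_j=z_j/\ell$. Given the exterior points, the interior points have density proportional to $e^{-\mathcal H}$, with

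$$
\mathcal H=\frac n\ell\Big[\mathcal E+\sum_iV_-(x_i)+\sum_iV_+(M-x_i)\Big].
$$

Here $V_-(s)$ is $\sum_{j\ge1}[(s+|x_{-j}|)^{-1}-(s+j)^{-1}]$, with its value at $s=M$ subtracted term by term. The function $V_+$ is its analogue on the right.

Fix $\tau>0$. For large $M$, outside an event of arbitrarily small probability, we have

$$
|\ell-1|\le\tau,\qquad |x_{-1}|\ge1/J,\qquad \big||x_{-j}|-j\big|\le\tau j\quad(j\ge J),
$$

with $J$ independent of $M$. The terms of $V_-$ with $j\ge J$ have total derivative at most $C\tau/s$. The others add up to at most $C_J/(1+s)$. For large $M$, therefore, $|V_-(s)|\le C\tau\log(2M/s)$ on $(0,M]$. Stationarity gives the same bound for $V_+$.

If $x_i<i$, the terms of (B1) that pair $i$ with the sites $j\le0$ sum to at least $\log(i/x_i)-2$, by comparison with an integral. The same holds at the right end. Hence

$$
\sum_i\Big[\log\frac{2M}{x_i}+\log\frac{2M}{M-x_i}\Big]\le8M+\mathcal E.
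$$

After renaming $\tau$, we conclude that for every $\tau>0$, with probability tending to one, the exterior is such that

$$
|\mathcal H-n\mathcal E|\le\tau(M+\mathcal E)\quad\text{for all interior configurations.} \tag{B3}
$$

Let $\mathcal H$ and $\mathcal H'$ both obey (B3), with $\tau<n/2$. Let $A$ and $A'$ be sets of probability at least $p$ under the respective Boltzmann laws. If $g_i$ and $g_i'$ are the gaps of $x$ and $x'$, the nearest-neighbour terms of (B1) give

$$
\frac{\mathcal E(x)+\mathcal E(x')}2-\mathcal E\Big(\frac{x+x'}2\Big)\ge\mathcal D(x,x'):=2\sum_i\frac{(g_i-g_i')^2}{(g_i+g_i')^3}.
$$

Apply Prékopa–Leindler to $1_Ae^{-\mathcal H}$ and $1_{A'}e^{-\mathcal H'}$. With $\mathcal D_*=\inf_{A\times A'}\mathcal D$,

$$
p\,e^{-\tau M}Z(n+\tau)\le e^{\tau M-(n-\tau)\mathcal D_*}Z(n-\tau).
$$

By (B2), $\mathcal D_*\le C\tau M+C_p$. Hölder's inequality and $\sum_i(g_i+g_i')=2M$ then give $x\in A$ and $x'\in A'$ with

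$$
\frac1M\sum_i|g_i-g_i'|^{1/2}\le C\,(\tau+C_p/M)^{1/4}. \tag{B4}
$$

Now let $F$ be a bounded Lipschitz function of finitely many consecutive gaps. In any line gas, its empirical mean over the window converges almost surely, by Birkhoff's theorem. Rescaling by $\ell\to1$ does not change the limit.

Suppose this limit is below $a$ with positive probability in one line gas, and above $b>a$ with positive probability in another, or in the same one. Let $A$ and $A'$ be the sets where the empirical mean is below $a$ and above $b$. For all large $M$, we can choose exteriors obeying (B3) that give these sets probability at least some fixed $p>0$. For small $\tau$ this contradicts (B4). So the limit is one constant for all line gases, which proves uniqueness. ∎

Taking $\mathcal H'=n\mathcal E$ shows also that the empirical gap statistics of the finite system $e^{-n\mathcal E}/Z(n)$ converge to those of the line gas.

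### 2. Bounds on the coefficients

The ergodic theorem gives $\mathsf Ez_j=j$. The function $z^{-1}-(y^2+z^2)^{-1/2}$ is convex for $z>0$. Applying Jensen's inequality twice,

$$
\log Y(y)\ge2n\sum_{j\ge1}\Big[\frac1j-\frac1{\sqrt{y^2+j^2}}\Big].
$$

The right side is the exponent of the heuristic profile SC-0\* of Ref. [4], which is thus a lower bound. The sum equals $\log(y/2)+\gamma+o(1)$ at large $y$, so $\kappa\ge(e^\gamma/2)^{2n}$. Likewise $\mathsf Ez_j^{-3}>j^{-3}$, because $z_j$ is not deterministic. So $B>\zeta(3)$.

For the upper bounds, constants are absolute and lengths are in units of $a'$. Weight the limit law of Section V by $e^{-\psi(x)}/Y(1)$, with $x$ at distance 1 from the axis and at height $0$. The inequality $Y(2)\le2^{2n}Y(1)$ and Jensen's inequality bound the weighted mean of

$$
\sum_{s\in\omega}\big[(1+s^2)^{-1/2}-(4+s^2)^{-1/2}\big]
$$

by $2\log2$. With weighted probability at least $1/2$, therefore, $\sum_{s\in\omega}(1+|s|)^{-3}\le C$.

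On this event, for half of the values $s'\in[0,1]$, both $\pm s'$ are at distance at least $c$ from $\omega$. For these values (23) gives

$$
\tfrac12\big[\psi(s')+\psi(-s')\big]\le\psi(x)+Cn,
$$

since the terms of order $s^{-2}$ cancel. As $\mathbb Ee^{-\psi}=1$ on the axis, we obtain $1\ge\frac14Y(1)e^{-Cn}$. Hence $\kappa\le Y(1)\le4e^{Cn}$.

Let $g=z_1$. Keeping a single term in (5) gives $\mathsf Ee^{n(1/g-1)}\le4e^{Cn}$. By (B2), the mean of $\mathcal E$ in the finite system is at most $(M-1)/n$. Its nearest-neighbour terms then give $\mathsf E[(g-1)^2/g]\le1/n$. Since $\mathsf Eg=1$, these two bounds imply, for $n\ge1$,

$$
\mathsf Eg^{-3}-1=\mathsf E\Big[\frac{(g-1)^2}{g}\Big(3+\frac2g+\frac1{g^2}\Big)\Big]\le\frac Cn.
$$

Here the first bound controls the event that $1/g$ exceeds a large constant, and the second controls its complement. Finally, $z_j/j$ is an average of $j$ gaps, so convexity gives $B\le\zeta(3)\,\mathsf Eg^{-3}$. This completes the proof of the Proposition. ∎
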